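\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\HM}{{}_H\mathscr{M}}
\newcommand{\YD}{{}^H_H\mathscr{YD}}
\newcommand{\Gqc}{\mathrm{Gal}^{qc}({}_RH)}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
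\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Rex}{\mathrm{Rex}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\act}{\mathrm{act}}

\begin{document}
\title[Galois objects and third Galois cohomology]{Quantum commutative Galois objects and the third Galois cohomology group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H,R)$ be a quasitriangular weak Hopf algebra over an arbitrary field $k$. The quantum commutative Galois objects over ${}_RH$ classify the braided autoequivalences of $\YD$ trivializable on $\HM$, whatever the dimension of $H$. For $H$ finite dimensional and connected, but not necessarily semisimple, we attach to each such object a class in $H^3(k,\Gm)$ which vanishes exactly when the object comes from an Azumaya algebra. We then show that every class in $H^3(k,\Gm)$ occurs for some semisimple factorizable Hopf algebra. Hence Zhang's map $\BM(H,R)\to\Gqc$ is surjective for all finite dimensional quasitriangular Hopf algebras over $k$ if and only if $H^3(k,\Gm)=0$. This settles the surjectivity problem recorded by Dello and Zhang.
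\end{abstract}
\maketitle

\section*{Introduction}

Let $\sC$ be a braided finite tensor category. An Azumaya algebra in $\sC$ induces a braided autoequivalence of the Drinfeld center $\sZ(\sC)$ which is trivializable on $\sC$. Over an algebraically closed field this yields an isomorphism
$$\Br(\sC)\cong\Aut^{br}(\sZ(\sC),\sC).$$
This result goes back to Etingof, Nikshych and Ostrik \cite{ENO} and to Davydov and Nikshych \cite{DN}. A complete proof for non-semisimple categories was given recently by Shimizu and Yadav \cite{SY}.

Over an arbitrary field $k$ the same groups have been studied by means of Galois objects. For a finite dimensional quasitriangular Hopf algebra $(H,R)$, Zhang \cite{Zh} constructed an exact sequence
$$1\longrightarrow\Br(k)\longrightarrow\BM(H,R)\stackrel{\pi}{\longrightarrow}\Gqc,$$
whose last term is the group of quantum commutative Galois objects over the transmutation ${}_RH$. Zhang and Zhu \cite{ZZ} proved, for finite dimensional weak Hopf algebras, that a bi-Galois object defines a braided autoequivalence of $\YD$ exactly when it is quantum commutative. They expected every braided autoequivalence trivializable on $\HM$ to arise in this way. Dello and Zhang \cite{DZ} proved this for finite dimensional Hopf algebras, and recorded the surjectivity of $\pi$ as an open problem.

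We begin by confirming the expectation of \cite{ZZ}, with no restriction on the dimension (see Theorem \ref{thm:A}). This step is an adaptation of \cite{DZ}.

\medskip\noindent\textbf{Theorem 1} \emph{For every quasitriangular weak Hopf algebra $(H,R)$, the assignment $A\mapsto A\Box-$ is an isomorphism $\Gqc\cong\Aut^{br}(\YD,\HM)$.}\medskip

The main question is then which of these autoequivalences come from Azumaya algebras. We call $H$ \emph{connected} if $\End_H(H_t)=k$; every Hopf algebra is connected. The answer is the following (see Theorem \ref{thm:B}, and Remark \ref{rem:conn} for the disconnected case).

\medskip\noindent\textbf{Theorem 2} \emph{Let $(H,R)$ be a finite dimensional connected quasitriangular weak Hopf algebra over any field $k$. There is an exact sequence of groups}
$$\Br(k)\longrightarrow\BM(H,R)\stackrel{\pi}{\longrightarrow}\Gqc\stackrel{\ob}{\longrightarrow}H^3(k,\Gm).$$

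The closest earlier results are \cite{SY}, where $k$ is algebraically closed, and a theorem of Sanford \cite{Sa}, who obtained a sequence of this shape for the Brauer--Picard group of a separable fusion category over any field. Theorem 2 assumes neither semisimplicity nor any property of $k$, not even perfectness. The class $\ob(A)$ is modelled on the Teichm\"uller cocycle \cite{EM}.

Theorem 2 alone does not decide the surjectivity problem, since one might expect the fiber functor of a Hopf algebra to force $\ob=0$. In fact it imposes no restriction at all (see Theorem \ref{thm:C} and Corollary \ref{cor:C}).

\medskip\noindent\textbf{Theorem 3} \emph{For every field $k$, each element of $H^3(k,\Gm)$ equals $\ob(A)$ for a quantum commutative Galois object $A$ attached to some semisimple factorizable Hopf algebra over $k$. Consequently $\pi$ is surjective for all finite dimensional quasitriangular Hopf algebras over $k$ if and only if $H^3(k,\Gm)=0$.}\medskip

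Thus $\pi$ is always surjective over finite, local and global fields. It fails to be surjective for a Hopf algebra of dimension $256$ over $\mathbb{C}(t_1,t_2,t_3)$. We know of no earlier example of such a failure.

Section 1 fixes the notation and lists the results that we quote. Section 2 proves Theorem 1. In Section 3 we construct $\ob$ and prove Theorem 2. The Hopf algebras of Theorem 3 are built in Section 4.

\section{Preliminaries}

We write $k_s\subset\bar k$ for a separable and an algebraic closure of $k$, and put $H^3(k,\Gm)=H^3(\mathrm{Gal}(k_s/k),k_s^\times)$. Categories and functors are linear. A subscript $K$ denotes extension of scalars. The identity of an object $X$ is written $X$, products are written $\mu$, and left and right actions are written $\mu^l$ and $\mu^r$.

\subsection{The braided Hopf algebra}
As in \cite{ZZ}, weak Hopf algebras are regular and have bijective antipode. Let $(H,R)$ be quasitriangular. The category $\HM$ has unit $\one=H_t$ and braiding $c$. Its tensor product, written $\ot$, is exact because $H_t$ is separable. Its center is $\YD$, with half-braidings $\gamma_{N,X}(n\ot x)=n_{[-1]}\cdot x\ot n_{[0]}$. Let $U:\YD\to\HM$ be the forgetful functor, and put
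$$\iota X=(X,c_{X,-}),\qquad \iota^-X=(X,c_{-,X}^{-1}).$$

Write $B={}_RH$, and let $\Delta$ be the comultiplication of this Hopf algebra in $\HM$. By \cite[Thm 2.5, Cor 2.6]{ZZ}, $\YD$ is the monoidal category of left $B$-comodules in $\HM$, and $\iota X$ is the trivial comodule. The regular comodule $B$ is a commutative algebra in $\YD$. By \cite[Section 3]{ZZ}, the left coaction $\rho^l$ of $N\in\YD$ induces a right coaction $\rho^r(n)=R^2\cdot n_{[0]}\ot R^1n_{[-1]}$, making $N$ a bicomodule. For $N=B$ both coactions equal $\Delta$.

Let $\act_X:B\ot X\to X$ be the action of $B\subset H$. The formula of \cite[Cor 2.6]{ZZ} and the formula for $\rho^r$ say that
\begin{equation}\label{eq:coact}
\begin{split}
\gamma_{N,X}&=(\act_X\ot N)(B\ot c_{N,X})(\rho^l\ot X),\\
c_{X,N}\gamma_{N,X}&=(N\ot\act_X)(\rho^r\ot X).
\end{split}
\end{equation}
Taking $X=H$, we see that the second identity determines $\rho^r$.

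The cotensor product $M\Box N$ comes with an inclusion $\kappa:M\Box N\to M\ot\iota UN$ in $\YD$, which equalizes $\rho^r\ot N$ and $M\ot\rho^l$. Tensor this equality with $X$, and apply first $c_{N,X}$ and then $\act_X$. By \eqref{eq:coact} the result is
\begin{equation}\label{eq:cot}
(c_{X,M}\ot N)(X\ot\kappa)\gamma_{M\Box N,X}=(M\ot\gamma_{N,X})(\kappa\ot X).
\end{equation}

We also use the fundamental theorem of Hopf modules \cite{Ta}: if $W$ is a left $B$-module in $\YD$, with left coinvariants $W^{co}$, then the action $B\ot\iota(W^{co})\to W$ is bijective.

\subsection{Galois objects}
A \emph{bi-Galois object} is a faithfully flat $B$-bicomodule algebra $A$ whose coinvariants on either side are $\one$, and whose Galois maps $(B\ot\mu)(\rho^l\ot A)$ and $(\mu\ot B)(A\ot\rho^r)$ are bijective. Then $A\Box-$ is a monoidal autoequivalence of $\YD$, canonically trivial on $\HM$, and cotensor products correspond to composites; see \cite{Sc05} and \cite[Section 3]{ZZ}. The monoidal structure
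$$\xi:(A\Box M)\ot(A\Box N)\to A\Box(M\ot N)$$
is induced by $(\mu\ot M\ot N)(A\ot c_{M,A}\ot N)$.

We call $A$ a \emph{quantum commutative Galois object} if, in addition, its right coaction is the one induced by its left coaction, and $\mu\gamma_{A,A}=\mu$. Such an object is determined by its underlying algebra in $\YD$.

\subsection{Full centers and Azumaya algebras}\label{ss:full}
Now let $H$ be finite dimensional and connected. Let $\sC$ and $\sZ$ be the categories of finite dimensional objects of $\HM$ and $\YD$. For an algebra $D$ in $\sC$ there is a monoidal functor
$$a_D:\sZ\to{}_D\sC_D,\qquad N\mapsto N\ot D,$$
where $D$ acts on the left through $\gamma_{N,D}^{-1}$. Put $a^+=a_D\iota$ and $a^-=a_D\iota^-$. The algebra $D$ is \emph{Azumaya} if $a^+$ and $a^-$ are equivalences. The Morita classes of Azumaya algebras form the group $\BM(H,R)$ under the braided tensor product \cite{VZ,DN}.

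For $N\in\sZ$, a morphism $u:N\to D$ in $\sC$ is \emph{central} if $\mu(u\ot D)=\mu(D\ot u)\gamma_{N,D}$. Central morphisms correspond to bimodule maps $a_DN\to D$. They are therefore represented by the value $Z(D)$ at $D$ of the right adjoint of $a_D$. This is Davydov's \emph{full center} \cite{Da}. It is a commutative algebra in $\sZ$, and algebra morphisms $A\to Z(D)$ correspond to central algebra morphisms $A\to D$. For example, $Z(\one)=B$.

If $P$ is an invertible $D$-$D'$-bimodule, the condition
\begin{equation}\label{eq:bal}
\mu^l(u\ot P)=\mu^r(P\ot u')\gamma_{N,P}
\end{equation}
defines a bijection between central morphisms $u:N\to D$ and $u':N\to D'$. Indeed, both correspond to bimodule maps $N\ot P\to P$. The resulting algebra isomorphism $Z(D')\cong Z(D)$ depends only on the isomorphism class of $P$, and is compatible with tensor products of bimodules.

All these constructions commute with field extensions. So do centers, Deligne products and categories of right exact module functors. One may test after a field extension whether a right exact functor between finite categories is an equivalence. The same holds for invertibility of a bimodule, for the Azumaya property, and for the property of being a quantum commutative Galois object.

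\subsection{Finite tensor categories}
We quote the following facts over an algebraically closed field.
\begin{enumerate}
\item[(F1)] If $D$ is a simple algebra in $\sC$, then $\sC_D$ is an indecomposable exact module category \cite[Thm 7.1]{CSZ}.
\item[(F2)] In that case ${}_D\sC_D$ is a finite tensor category of the same Frobenius--Perron dimension as $\sC$, and $a_D$ lifts to a braided equivalence $\sZ\to\sZ({}_D\sC_D)$. Moreover $\FP\,Z(D)=\FP\,\sC$. See \cite{Sc01} and \cite[Lemma 6.2.4, Section 7.16]{EGNO}.
\item[(F3)] A fully faithful tensor functor between finite tensor categories of equal Frobenius--Perron dimension is an equivalence \cite[Prop 6.3.3]{EGNO}.
\item[(F4)] For an indecomposable exact $\sC$-module category $\sM$, the action functor from $\sC$ to the category $\Rex(\sM)$ of right exact endofunctors has an exact and faithful right adjoint \cite[Thm 3.4]{Sh}.
\item[(F5)] Let $\sM_0\neq0$ be a semisimple module category over an indecomposable multifusion category $\sW$, and let $\sW'=\End_{\sW}(\sM_0)$. Then $\sW\to\End_{\sW'}(\sM_0)$ is an equivalence, and $\Fun_{\sW}(\sM_0,-)$ is a 2-equivalence from exact $\sW$-module categories to exact right $\sW'$-module categories \cite[Thms 7.12.11, 7.12.16]{EGNO}.
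\end{enumerate}

\section{Braided autoequivalences of the center}

In this section $H$ may have any dimension. For finite dimensional $H$, the first lemma is \cite[Lemma 3.4]{ZZ}.

\begin{lem}\label{lem:braided}
If $A$ is a quantum commutative Galois object, then $A\Box-$ is braided.
\end{lem}
\begin{proof}
Put $P=A\Box M$. The morphism $\xi\gamma_{P,A\Box N}$ is the restriction of
$$(\mu\ot N\ot M)(A\ot c_{N,A}\ot M)(A\ot N\ot\kappa)(A\ot\gamma_{P,N})(\gamma_{P,A}\ot N).$$
By \eqref{eq:cot} this equals $(\mu\ot\gamma_{M,N})(A\ot\kappa\ot N)(\gamma_{P,A}\ot N)$. Since $\kappa$ is a morphism in $\YD$, it also equals
$$(\mu\gamma_{A,A}\ot\gamma_{M,N})(A\ot c_{M,A}\ot N)(\kappa\ot A\ot N).$$
As $\mu\gamma_{A,A}=\mu$, the last morphism restricts to $(A\Box\gamma_{M,N})\xi$.
\end{proof}

The converse follows the method of \cite[Section 2]{DZ}.

\begin{lem}\label{lem:FB}
Let $F$ be a braided autoequivalence of $\YD$ with a monoidal isomorphism $F\iota\cong\iota$. Then $A=F(B)$, with right coaction $F(\Delta)$, is a quantum commutative Galois object, and $F\cong A\Box-$ as monoidal functors.
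\end{lem}
\begin{proof}
Identify $F\iota$ with $\iota$. The algebra $B$ is commutative in $\YD$, and $\Delta:B\to B\ot\iota UB$ is an algebra morphism there. Hence $A$ is a bicomodule algebra, commutative in $\YD$. For $N=B$, the second identity in \eqref{eq:coact} is an identity of endomorphisms of $B\ot\iota X$ in $\YD$, whose left side is the square of the braiding. Applying $F$, we find that $F(\Delta)$ satisfies the same identity for $N=A$. So $F(\Delta)$ is the induced right coaction.

The right Galois map of $B$ and the equalizer defining its right coinvariants live in $\YD$, and $F$ takes them to those of $A$. The functor of left coinvariants is right adjoint to $\iota$, so it commutes with $F$. Therefore $A^{co}=\one$, and $A\ot\iota(W^{co})\to W$ is bijective for every left $A$-module $W$ in $\YD$. Take $W=B\ot\iota UA$, on which $A$ acts through $\rho^l$. Then $W^{co}=UA$, and the bijection is the left Galois map of $A$. Also $A\ot\iota X\cong F(B\ot\iota X)$ is nonzero for $X\ne0$. Thus $A$ is faithfully flat.

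For $N\in\YD$, the coaction $N\to B\ot\iota UN$ is the equalizer in $\YD$ of $\Delta\ot N$ and $B\ot\rho^l$. Applying $F$ gives a natural isomorphism $F(N)\cong A\Box N$. The coaction of $M\ot N$ is $(\mu\ot M\ot N)(B\ot c_{M,B}\ot N)(\rho^l\ot\rho^l)$, and here $c_{M,B}$ is the braiding of the pair $(\iota UM,B)$ in $\YD$. So $F$ takes this formula to the one defining $\xi$, and the isomorphism is monoidal.
\end{proof}

The two lemmas give the first theorem.

\begin{thm}\label{thm:A}
Let $(H,R)$ be any quasitriangular weak Hopf algebra. A bi-Galois object $A$ is quantum commutative if and only if $A\Box-$ is braided. The assignment $A\mapsto A\Box-$ is a group isomorphism $\Gqc\cong\Aut^{br}(\YD,\HM)$.
\end{thm}
\begin{proof}
We have $A\Box B\cong A$ as bicomodule algebras. So the first assertion and the surjectivity follow from Lemmas \ref{lem:braided} and \ref{lem:FB}. If $A\Box-\cong A'\Box-$ as monoidal functors, evaluation at $B$ gives $A\cong A'$ as algebras in $\YD$. This is an isomorphism of quantum commutative Galois objects.
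\end{proof}

If $H$ is finite dimensional, then so is $A\cong A\Box B$, since equivalences preserve length. The proofs above then apply verbatim to $\sZ$ and $\sC$.

\section{The obstruction to coming from an Azumaya algebra}

In this section $H$ is finite dimensional and connected, and $A$, $A'$ denote quantum commutative Galois objects.

Let $\sE_A$ be the category of $A$-bimodules $P$ in $\sC$ with $\mu^l=\mu^r\gamma_{A,P}$. It is monoidal under $\ot_A$. Since $A$ is commutative in $\sZ$, forgetting the left action identifies $\sE_A$ with $\sC_A$. An algebra in $\sE_A$ is an algebra $D$ in $\sC$ with a central algebra morphism $u:A\to D$. A bimodule in $\sE_A$ over two such algebras is a bimodule in $\sC$ satisfying \eqref{eq:bal}; we call it \emph{balanced}.

\begin{defn}
A \emph{splitting} of $A$ is an algebra in $\sE_A$ which is Azumaya in $\sC$. A \emph{link} between two splittings is an invertible balanced bimodule.
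\end{defn}

The comparison of dimensions in the next proof is the one used in \cite{SY}, where it is credited to Ostrik and Utiralova.

\begin{lem}\label{lem:simple}
\begin{enumerate}
\item[(i)] If $k=\bar k$, an algebra in $\sE_A$ is a splitting if and only if it is simple. In particular $A$ has a splitting.
\item[(ii)] If $D$ is a splitting of $A$, then $A\to Z(D)$ is an isomorphism.
\item[(iii)] If one of the functors $a^\pm$ of an algebra $D$ is an equivalence, then $D$ is Azumaya and $Z(D)$ is a quantum commutative Galois object.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $k=\bar k$ throughout. If $a^+$ or $a^-$ is an equivalence, then $D$ is a simple bimodule, that is, a simple algebra.

Conversely, let $D$ be a simple algebra in $\sE_A$, for instance a simple quotient of $A$. Its ideals in $\sC$ and in $\sE_A$ are the same. By the fundamental theorem of Hopf modules, $B$ is a simple algebra in $\sZ$. Hence so is its image $A$ under $A\Box-$, and $A\to Z(D)$ is injective. By (F2),
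$$\FP\,A=\FP\,B=\FP\,Z(\one)=\FP\,Z(D),$$
so $A\cong Z(D)$. The left coaction is trivial on $\iota X$. By \eqref{eq:coact}, the right coaction is trivial on $\iota^-X$. Since both algebras of coinvariants of $A$ are $\one$, we get
$$\Hom(a^\pm X,D)=\Hom_{\sZ}(\iota^\pm X,A)=\Hom_{\sC}(X,\one),$$
where $\iota^+=\iota$. By rigidity, $a^+$ and $a^-$ are fully faithful. They are equivalences by (F2) and (F3). This proves (i) and (ii).

Suppose that $a^+$ is an equivalence. Compose $\sZ\simeq\sZ({}_D\sC_D)$ with the inverse of the equivalence of centers induced by $a^+$. This gives a braided autoequivalence $F$ of $\sZ$ with $a^+UF\cong a_D$. The half-braiding of $a_D(\iota X)$ with $a^+Y=a_D(\iota Y)$ is $a^+(c_{X,Y})$, so $F\iota\cong\iota$. Passing to right adjoints gives an algebra isomorphism $Z(D)\cong F^{-1}(B)$. Thus $Z(D)$ is a quantum commutative Galois object by Lemma \ref{lem:FB}, and $D$ is Azumaya by (i). If instead $a^-$ is an equivalence, the same argument for the reverse braiding shows that $D$ is Azumaya, and we are back in the first case.
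\end{proof}

\begin{lem}\label{lem:tensor}
If $P\in\sE_A$ and $P'\in\sE_{A'}$, then the $A\ot A'$-bimodule $P\ot P'$ restricts to an object of $\sE_{A\Box A'}$. Hence tensor products of splittings are splittings, and tensor products of links are links.
\end{lem}
\begin{proof}
Put $Q=A\Box A'$. Its left action is $(\mu^l\ot\mu^l)(A\ot c_{A',P}\ot P')(\kappa\ot P\ot P')$. Substituting $\mu^l=\mu^r\gamma$ in both factors, we obtain
$$(\mu^r\ot\mu^r)(P\ot A\ot\gamma_{A',P'})(P\ot\kappa\ot P')(\gamma_{Q,P}\ot P').$$
By \eqref{eq:cot} this is $(\mu^r\ot\mu^r)(P\ot c_{P',A}\ot A')(P\ot P'\ot\kappa)\gamma_{Q,P\ot P'}$, which is the right action composed with $\gamma_{Q,P\ot P'}$.
\end{proof}

By these two lemmas and the Morita invariance of the full center,
$$\pi:\BM(H,R)\to\Gqc,\qquad[D]\mapsto[Z(D)]$$
is a homomorphism. Its image consists of the objects that have a splitting.

\begin{rem}
For a Hopf algebra this is the map of \cite{Zh,DZ}. There a class is represented by an algebra $D$ which is Galois over its invariants $D^H$, and is sent to the centralizer of $D^H$ in $D$ with its Miyashita--Ulbrich structure. That structure is characterized by the rule $xd=(x_{[-1]}\cdot d)x_{[0]}$ for $d\in D$. So $D$ is a splitting of the centralizer, and Lemma \ref{lem:simple}(ii) identifies the centralizer with $Z(D)$.
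\end{rem}

Next we describe all splittings over an algebraically closed field. The underlying linear equivalence is known from \cite{Sh,SY}; we need its monoidal form.

\begin{lem}\label{lem:bimod}
Let $k=\bar k$. Then $\sE_A$ is monoidally equivalent to the category of finite dimensional bimodules over a finite dimensional algebra $\Lambda$. The splittings of $A$ correspond to the $\Lambda$-rings $\End_k(V)$, where $V$ is a nonzero finite dimensional $\Lambda$-module.
\end{lem}
\begin{proof}
Choose a splitting $D$, and write $\sM=\sC_D$ as the category of modules over an algebra $\Lambda$. Then $\Rex(\sM)$ is the monoidal category of $\Lambda$-bimodules. Let $\ell:\sC\to\Rex(\sM)$ be the action functor, and let $r$ be its right adjoint. Since $\ell$ is monoidal and $\sC$ is rigid, $r$ is lax monoidal and
$$X\ot r(W)\ot Y\cong r(\ell X\circ W\circ\ell Y).$$
So the adjunction is one of $\sC$-bimodule functors. It lifts to the centers of these bimodule categories, where $\ell$ becomes $a_D$. Hence $r(\mathrm{id})=Z(D)=A$, and the counit $\ell A\to\mathrm{id}$ is a morphism of module functors. The latter fact says that every $A$-bimodule $r(W)$ lies in $\sE_A$.

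By (F1) and (F4), $r$ is exact and faithful. Beck's theorem shows that it induces an equivalence $\Rex(\sM)\to\sC_A=\sE_A$. The map $r(W)\ot_Ar(W')\to r(W\circ W')$ is bijective for $W'=\ell X$. Both sides are right exact in $W'$, and every $W'$ is a cokernel of a morphism between such objects. Thus the equivalence is monoidal. By Lemma \ref{lem:simple}(i), splittings correspond to simple $\Lambda$-rings, and these are full matrix algebras.
\end{proof}

The following lemma allows us to use Galois descent even when $k$ is imperfect.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(i)] The object $A$ has a splitting over a finite separable extension of $k$.
\item[(ii)] The balanced bimodules between two splittings of $A$ form the category of modules over a central simple $k$-algebra. The links are the objects whose endomorphism algebra is $k$. In particular a link is unique up to isomorphism, and one exists after a finite separable extension.
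\end{enumerate}
\end{lem}
\begin{proof}
(i) Apply Lemma \ref{lem:bimod} to $A_{\bar k}$. Let $D$ be the splitting corresponding to the regular module $V=\Lambda$, and let $d=\dim D$. To make $k^d$ an algebra in $\sE_A$ is to give an $H$-action, a product and a linear map $u:A\to k^d$, subject to polynomial equations over $k$. These equations define an affine $k$-scheme $\mathcal X$ of finite type with an action of $GL_d$. The algebra $D$ gives a point $x\in\mathcal X(\bar k)$.

A tangent vector at $x$ is a flat deformation $\tilde D$ of $D$ over $\bar k[\epsilon]$, where $\epsilon^2=0$. It is an algebra in $\sE_{A_{\bar k}}$ with a bimodule endomorphism $\epsilon$ whose kernel and image agree. So it corresponds to a flat deformation of the $\Lambda$-ring $\End(V)$. A matrix algebra has no nontrivial deformation, so this is given by a homomorphism $\Lambda\to\End(V)[\epsilon]$, that is, by an extension of $V$ by itself. The extension splits because $V$ is projective. Hence $\tilde D$ is a trivial deformation, and $\mathfrak{gl}_d\to T_x\mathcal X$ is surjective.

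If $\mathcal O$ is the orbit of $x$, it follows that $\dim T_x\mathcal X\le\dim\mathcal O\le\dim_x\mathcal X$. So $\mathcal O$ is an open subset of the smooth locus of $\mathcal X_{\bar k}$. The $k_s$-points of a smooth $k$-scheme are dense, and therefore $\mathcal O$ contains one. It is the required splitting.

(ii) The balanced bimodules are the modules over a finite dimensional algebra $\Theta$, compatibly with field extensions. By Lemma \ref{lem:bimod}, over $\bar k$ they are the bimodules between two matrix algebras. Thus $\Theta$ is central simple. Over $\bar k$ the unique simple bimodule is invertible. Conversely, an invertible bimodule between Azumaya algebras has endomorphism algebra $\End(\one)=k$. The assertions follow.
\end{proof}

\begin{defn}
Let $K/k$ be a finite Galois extension with group $\Gamma$. Let $D$ be an Azumaya algebra in $\sC_K$, regarded also as an algebra in $\sC$. A \emph{Teichm\"uller system} on $D$ consists of
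\begin{enumerate}
\item[(i)] invertible $D$-bimodules $P_\sigma$ in $\sC$, for $\sigma\in\Gamma$, with $P_1=D$ and $p\lambda=\sigma(\lambda)p$ for all $p\in P_\sigma$, $\lambda\in K$;
\item[(ii)] bimodule isomorphisms $m_{\sigma,\tau}:P_\sigma\ot_DP_\tau\to P_{\sigma\tau}$, which are the canonical ones when $\sigma=1$ or $\tau=1$.
\end{enumerate}
The system \emph{belongs to} $A$ if $D$ is a splitting of $A_K$ and every $P_\sigma$ is balanced for $A\to D$.
\end{defn}

As $\End(P_\sigma)=K$, there are scalars $\omega(\sigma,\tau,\nu)\in K^\times$, acting on the left, such that
$$m_{\sigma,\tau\nu}(P_\sigma\ot m_{\tau,\nu})=\omega(\sigma,\tau,\nu)\,m_{\sigma\tau,\nu}(m_{\sigma,\tau}\ot P_\nu).$$
The pentagon for a fourfold product shows that $\omega$ is a normalized $3$-cocycle. Changing the $m_{\sigma,\tau}$ changes $\omega$ by a coboundary, and enlarging $K$ replaces $\omega$ by its inflation.

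\begin{lem}\label{lem:ob}
Some Teichm\"uller system belongs to $A$, and the class $\ob(A)\in H^3(k,\Gm)$ of its cocycle depends only on the isomorphism class of $A$. The map $\ob$ is a homomorphism. Moreover $\ob(A)=0$ if and only if $A$ has a splitting over $k$.
\end{lem}
\begin{proof}
Choose a splitting $D$ over a finite Galois extension $K$. Since $A$ is defined over $k$, the Galois conjugates of $D$ are splittings of $A_K$ as well. A balanced $P_\sigma$ is the same as a link between $D$ and the corresponding conjugate. By Lemma \ref{lem:local}(ii), all $P_\sigma$ exist after enlarging $K$. They are unique up to isomorphism, so the $m_{\sigma,\tau}$ exist too. If $D'$ is a second splitting, then after a further enlargement there is a link $Q$ between $D$ and $D'$. The bimodules $Q^{-1}\ot_DP_\sigma\ot_DQ$ form a system on $D'$ which belongs to $A$ and has the same cocycle. So $\ob(A)$ is well defined.

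Take systems belonging to $A$ and $A'$ over the same field $K$. By Lemma \ref{lem:tensor}, the bimodules $P_\sigma\ot_KP'_\sigma$ are balanced for $A\Box A'$. The braiding gives natural and associative isomorphisms
$$(P_\sigma\ot_KP'_\sigma)\ot_{D\ot_KD'}(P_\tau\ot_KP'_\tau)\cong(P_\sigma\ot_DP_\tau)\ot_K(P'_\sigma\ot_{D'}P'_\tau).$$
With $m\ot m'$ we obtain a system belonging to $A\Box A'$, and its cocycle is $\omega\omega'$. Hence $\ob$ is a homomorphism.

If $A$ has a splitting over $k$, we may take $K=k$, and $\ob(A)=0$. Conversely, let $\ob(A)=0$. After enlarging $K$ and rescaling the $m_{\sigma,\tau}$, we have $\omega=1$. The crossed product $E=\bigoplus_\sigma P_\sigma$ is then an associative algebra in $\sE_A$.

The algebra $E_K=K\ot_kE$ contains $K\ot_kK$. Let $e$ be the primitive idempotent corresponding to the multiplication $K\ot_kK\to K$, and put $e_\sigma=(1\ot\sigma)(e)$. The $e_\sigma$ are orthogonal with sum $1$, and $(K\ot_kP_\sigma)e=e_\sigma(K\ot_kP_\sigma)$. Therefore
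$$eE_Ke\cong D,\qquad(K\ot_kP_\sigma)\,e\,(K\ot_kP_{\sigma^{-1}})=e_\sigma(K\ot_kD).$$
The second equality gives $E_KeE_K=E_K$. So $E_K$ is Morita equivalent to $D$ in $\sC_K$. Thus $E$ is Azumaya, and it is a splitting of $A$.
\end{proof}

For the examples in Section 4 we need the converse construction.

\begin{lem}\label{lem:converse}
Every Teichm\"uller system belongs to some quantum commutative Galois object over $k$.
\end{lem}
\begin{proof}
For $N\in\sZ$, central morphisms $N\to D$ in $\sC$ are the same as central morphisms $N_K\to D$ in $\sC_K$. So the full center $Z(D)$ is the same over $k$ and over $K$. By \eqref{eq:bal}, each $P_\sigma$ determines an algebra automorphism $f_\sigma$ of $Z(D)$ in $\sZ$ such that
$$\mu^l(uf_\sigma\ot P_\sigma)=\mu^r(P_\sigma\ot u)\gamma_{Z(D),P_\sigma},$$
where $u:Z(D)\to D$ is the universal central morphism. The map $f_\sigma$ is $\sigma$-semilinear. Since $P_\sigma\ot_DP_\tau\cong P_{\sigma\tau}$, we have $f_\sigma f_\tau=f_{\sigma\tau}$. By Galois descent, $A=Z(D)^\Gamma$ is an algebra in $\sZ$ with $A_K=Z(D)$. It is a quantum commutative Galois object by Lemma \ref{lem:simple}(iii). The displayed equation shows that every $P_\sigma$ is balanced for $A$.
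\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:B}
Let $(H,R)$ be a finite dimensional connected quasitriangular weak Hopf algebra over any field $k$. The sequence
$$\Br(k)\longrightarrow\BM(H,R)\stackrel{\pi}{\longrightarrow}\Gqc\stackrel{\ob}{\longrightarrow}H^3(k,\Gm)$$
is exact, where the first map sends a central simple algebra $T$ to $T\ot_k\one$.
\end{thm}
\begin{proof}
Exactness at $\Gqc$ is Lemma \ref{lem:ob}. The counit of $B$ makes every $T\ot_k\one$ a splitting of $B$, so these algebras lie in the kernel of $\pi$. Conversely, let $D$ be a splitting of $B$. Choose a nonzero balanced $D$-$\one$-bimodule $P$, and put $T=\End(P)^{op}$. By Lemma \ref{lem:local}(ii), $T$ is central simple. Over $\bar k$, the bimodule $P$ is a sum of $n$ copies of a link, and $T$ becomes $M_n(\bar k)$. Hence $P$ is an invertible $D$-$(T\ot_k\one)$-bimodule, and $[D]$ comes from $\Br(k)$.
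\end{proof}

\begin{rem}\label{rem:conn}
For disconnected $H$, the ring $k'=\End_H(H_t)$ is the \'etale algebra of those elements of $H_t$ that are central in $H$. The identities (11) and (12) of \cite{ZZ} give $S(z)=z$ for $z\in k'$. So the comultiplication takes values in the summand $H\ot_{k'}H$ of $H\ot_kH$, and the counit lifts to $k'$ along the trace. Thus $H$ is a product of connected weak Hopf algebras over the field factors of $k'$, and Theorem \ref{thm:B} applies to each of them over its own field.
\end{rem}

\section{Hopf algebras with a prescribed obstruction}

Let $K/k$ be a finite Galois extension with group $\Gamma$. Let $G\to\Gamma$, $g\mapsto\bar g$, be a surjection of finite groups with kernel $G_0$, and let $\alpha\in Z^3(G,K^\times)$ be normalized. We use the Galois-twisted graded vector spaces of Sanford and Snyder \cite{SS}. An object of $\Vect_K^\alpha(G)$ is a finite dimensional $G$-graded $K$-bimodule with $v\lambda=\bar g(\lambda)v$ for $v$ of degree $g$. The tensor product is $\ot_K$, and the associator is multiplied on the left by $\alpha$.

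This is a $k$-linear semisimple rigid monoidal category, with invertible simple objects $\delta_g$. Over $\bar k$ its unit splits into summands which $G$ permutes transitively. It then becomes an indecomposable multifusion category, Morita equivalent to a pointed category with group $G_0$.

\begin{defn}
Let $\omega\in Z^3(\Gamma,K^\times)$ be normalized. An \emph{absorbing datum} for $\omega$ consists of $G$ and $\alpha$ as above, with $|G_0|$ invertible in $k$, an automorphism $\phi$ of $G$ over $\Gamma$, and subgroups $G_1,G_2\subset G$, such that
\begin{enumerate}
\item[(a)] $\phi^*\alpha=\alpha\omega$, where $\omega$ is inflated to $G$;
\item[(b)] $\alpha$ is identically $1$ on $G_1$ and on $G_2$, we have $G=G_1G_2$, and $G_1\cap G_2\to\Gamma$ is bijective.
\end{enumerate}
\end{defn}

Condition (b) will produce a Hopf algebra, and condition (a) will produce the obstruction. The point of the next lemma is that the two can hold together.

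\begin{lem}\label{lem:datum}
Every class in $H^3(k,\Gm)$ is represented, for some $K$, by a cocycle that has an absorbing datum.
\end{lem}
\begin{proof}
The group $H^3(k,\Gm)$ is torsion. If $\mathrm{char}\,k=p>0$, it has no $p$-torsion, because $\mathrm{Gal}(k_s/k)$ has $p$-cohomological dimension at most $1$ \cite[II.2.2]{Se}. By the Kummer sequence, our class is represented by a normalized $\omega\in Z^3(\Gamma,\mu_n)$, with $n$ invertible in $k$ and $\mu_n\subset K$. In this proof we write $\mu_n$ additively.

\emph{Step 1.} We write $\omega=\theta(x\cup y\cup z)$. Here $x,y,z$ are crossed homomorphisms from $\Gamma$ to finite $(\mathbb Z/n)[\Gamma]$-modules $I_1,I_2,I_3$, and $\theta:I_1\ot I_2\ot I_3\to\mu_n$ is equivariant. This is standard dimension shifting. Take all $I_i$ equal to the augmentation ideal $I$ of $(\mathbb Z/n)[\Gamma]$, and put $x(\sigma)=y(\sigma)=z(\sigma)=\sigma-1$. The values
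$$(x\cup y\cup z)(\sigma,\tau,\nu)=x(\sigma)\ot\sigma y(\tau)\ot\sigma\tau z(\nu),\qquad\sigma,\tau,\nu\ne1,$$
form a basis of $I^{\ot3}$. Let $\theta$ send them to $\omega(\sigma,\tau,\nu)$. For both cocycles, the cocycle identity expresses the translate of a value as the same integral combination of values. So $\theta$ is equivariant.

\emph{Step 2.} Let the indices $i,j$ run through $\mathbb Z/n$. Put
$$G_0=\bigoplus_{i\ne0}I_1\ \oplus\ \bigoplus_{i\ne j}I_2\ \oplus\ \bigoplus_{j\ne0}I_3,\qquad G=G_0\rtimes\Gamma.$$
The coordinates on $G_0$ define crossed homomorphisms $p_i$ ($i\ne0$), $q_{ij}$ ($i\ne j$) and $s_j$ ($j\ne0$) on $G$. Regard $x,y,z$ as crossed homomorphisms on $G$, and complete the three families by
$$p_0=x-\sum_{i\ne0}p_i,\qquad q_{ii}=iy,\qquad s_0=z-\sum_{j\ne0}s_j.$$
An element of $G$ is the same as an element of $\Gamma$ together with values of all $p_i,q_{ij},s_j$ satisfying these relations. Define the normalized cocycle
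$$\alpha=\sum_{i,j}\theta(p_i\cup q_{ij}\cup s_j).$$

\emph{Step 3.} The substitution
$$\phi^*p_i=p_{i-1},\qquad\phi^*q_{ij}=q_{i-1,j-1}+y,\qquad\phi^*s_j=s_{j-1}$$
is invertible and preserves the relations; for $q_{00}$ this uses $ny=0$. Its right sides are crossed homomorphisms. So it defines an automorphism $\phi$ of $G$ over $\Gamma$, and
$$\phi^*\alpha=\alpha+\theta\Big(\sum_ip_i\cup y\cup\sum_js_j\Big)=\alpha+\theta(x\cup y\cup z)=\alpha+\omega.$$

\emph{Step 4.} Define subgroups by
\begin{align*}
G_1&:\quad p_i=0\ \ (i\ne0),\qquad q_{0j}=0\ \ (j\ne0),\\
G_2&:\quad s_j=0\ \ (j\ne0),\qquad q_{ij}=0\ \ (i\ne0,\ j\ne i).
\end{align*}
Recall that $q_{00}=0$. On $G_1$ only the terms of $\alpha$ with $i=0$ could survive, and all $q_{0j}$ vanish. On $G_2$ only the terms with $j=0$ could survive, and all $q_{i0}$ vanish. So $\alpha$ is zero on both subgroups. They are defined by the vanishing of complementary sets of coordinates on $G_0$. Hence $G_1G_2=G$ and $G_1\cap G_2=\Gamma$.
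\end{proof}

Fix an absorbing datum, and put $\sV=\Vect_K^\alpha(G)$ and $\sC=\sZ(\sV)$. The next lemma is a Galois-twisted form of the familiar fiber functor attached to a factorization of a group; compare \cite{Os}.

\begin{lem}\label{lem:hopf}
The braided category $\sC$ is the category of finite dimensional modules over a semisimple factorizable Hopf algebra $(H,R)$ over $k$, of dimension $|G_0|^2$.
\end{lem}
\begin{proof}
By (b), the crossed products $E_i=\bigoplus_{g\in G_i}\delta_g$ and $E_{12}=\bigoplus_{g\in G_1\cap G_2}\delta_g$ are algebras in $\sV$. Let $W$ be an $E_1$-$E_2$-bimodule in $\sV$. Conjugation by the standard basis of $E_{12}$ gives a semilinear action of $G_1\cap G_2\cong\Gamma$ on the component $W_1$ of degree $1$. It is a true action, since $\alpha$ is trivial on this subgroup. By Galois descent, $W_1=K\ot_kW_1^\Gamma$.

The bimodule $Q=E_1\ot_{E_{12}}E_2$ has $Q_1=K$ and $\Hom(Q,W)=W_1^\Gamma$. So the evaluation $Q\ot_kW_1^\Gamma\to W$ is bijective in degree $1$. As $G=G_1G_2$, it is bijective in every degree. Therefore ${}_{E_1}\sV_{E_2}\simeq\Vect_k$.

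The center $\sC$ acts on this category by the tensor product. The action is a fiber functor $\sC\to\Vect_k$, and reconstruction gives $(H,R)$. Finally, $\sC_{\bar k}$ is the center of a pointed category whose group $G_0$ has invertible order. It is therefore semisimple and nondegenerate, of dimension $|G_0|^2$.
\end{proof}

In the last lemma we pass from a bimodule category over $\sV$ to a module category over its center, as in \cite[Section 5]{ENO}.

\begin{lem}\label{lem:system}
There is an Azumaya algebra in $\sC_K$ carrying a Teichm\"uller system with cocycle $\omega$.
\end{lem}
\begin{proof}
Put $\sI=\Vect_K^\omega(\Gamma)$ and $\sU=\sV\boxtimes_k\sI$. The category $\sU$ is described in the same way as $\sV$, using the algebra $K\ot_kK$, the group $G\times\Gamma$ and the cocycle $\alpha\ot\omega$. Let $e$ be the summand of its unit corresponding to the multiplication $K\ot_kK\to K$. A pair $(g,\sigma)$ fixes this idempotent exactly when $\bar g=\sigma$. Hence
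$$e\sU e\simeq\Vect_K^{\alpha\omega}(G)=\Vect_K^{\phi^*\alpha}(G)\simeq\sV,$$
where the last equivalence sends $\delta_g$ to $\delta_{\phi(g)}$. In this way $\sN=\sU e$ is a $\sU$-$\sV$-bimodule category. By (F5), applied after extension to $\bar k$, left multiplication identifies $\sU$ with the category of right $\sV$-module endofunctors of $\sN$.

Regard $\sN$ as a $\sV$-bimodule category through the first factor of $\sU$. A bimodule endofunctor of $\sN$ is then an object of $\sU$ with a half-braiding along $\sV$. As a $\sV$-bimodule category, $\sU$ is a sum of copies of $\sV_K$ indexed by $\Gamma$. So left multiplication gives a monoidal equivalence
$$\sC\boxtimes_k\sI\simeq\End_{\sV|\sV}(\sN).$$

Let $\sM=\Fun_{\sV|\sV}(\sV,\sN)$. It is a right module category over $\End_{\sV|\sV}(\sV)=\sC$, and so $\sM\simeq{}_D\sC$ for an algebra $D$ in $\sC$. Apply (F5), again over $\bar k$, to the $\sV\boxtimes\sV^{op}$-module category $\sV$. It shows that postcomposition identifies $\End_{\sV|\sV}(\sN)$ with $\End_{\sC}(\sM)={}_D\sC_D$. We obtain a monoidal equivalence
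$$\Psi:\sC\boxtimes_k\sI\longrightarrow{}_D\sC_D.$$

For $X\in\sC$ and $f\in\sM$, the left module structure of $f$ is an isomorphism of bimodule functors $X\ot f(-)\cong f(X\ot-)$. If $f$ is replaced by $f(Y\ot-)$, this isomorphism acquires the factor $f(c_{Y,X})$. So $\Psi(X\boxtimes\one)$ is the endofunctor $m\mapsto m\ot X$ of $\sM$, with module structure $c_{-,X}$. In other words $\Psi(X\boxtimes\one)\cong a^-(X)$, naturally in $X$.

The unit of $\sC\boxtimes_k\sI$ has endomorphism algebra $K$. Thus $K$ acts on $D$ by bimodule maps, and $D$ is an algebra in $\sC_K$. The bimodules on which the two actions of $K$ agree correspond under $\Psi$ to the degree $1$ part $\sC\boxtimes_k\Vect_K=\sC_K$. On this part $\Psi$ is the $K$-linear extension of $a^-$, that is, the functor $a^-$ of $D$ over $K$. By Lemma \ref{lem:simple}(iii), $D$ is Azumaya in $\sC_K$.

Finally put $P_\sigma=\Psi(\one\boxtimes\delta_\sigma)$, and let $m_{\sigma,\tau}$ be induced by $\delta_\sigma\ot\delta_\tau=\delta_{\sigma\tau}$. This is a Teichm\"uller system. Its cocycle is the associator $\omega$ of $\sI$.
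\end{proof}

Lemmas \ref{lem:datum}, \ref{lem:hopf}, \ref{lem:system} and \ref{lem:converse} together prove the following theorem.

\begin{thm}\label{thm:C}
Let $k$ be any field and $w\in H^3(k,\Gm)$. There are a semisimple factorizable Hopf algebra $(H,R)$ over $k$ and a quantum commutative Galois object $A$ over ${}_RH$ with $\ob(A)=w$.
\end{thm}

With Theorem \ref{thm:B}, this determines the fields over which $\pi$ is always surjective.

\begin{cor}\label{cor:C}
For a field $k$ the following are equivalent.
\begin{enumerate}
\item[(i)] $H^3(k,\Gm)=0$.
\item[(ii)] The map $\pi$ is surjective for every finite dimensional connected quasitriangular weak Hopf algebra over $k$.
\item[(iii)] The map $\pi$ is surjective for every semisimple factorizable Hopf algebra over $k$.
\end{enumerate}
\end{cor}

Condition (i) holds for separably closed and finite fields. By class field theory it also holds for local and global fields, including $\mathbb R$; see \cite[Section 2.1]{SS} for references. Over all these fields, every finite dimensional quasitriangular Hopf algebra therefore satisfies
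$$\BM(H,R)/\Br(k)\cong\Gqc\cong\Aut^{br}(\YD,\HM).$$

\begin{eg}
Let $k=\mathbb C(t_1,t_2,t_3)$ and $K=k(\sqrt{t_1},\sqrt{t_2},\sqrt{t_3})$. Let $x,y,z$ be the coordinate characters of $\Gamma=(\mathbb Z/2)^3$, and put $\omega=(-1)^{x\cup y\cup z}$.

To see that $[\omega]\neq0$, restrict to $L=\mathbb C((t_1))((t_2))((t_3))$. Its absolute Galois group is $\widehat{\mathbb Z}^3$, and $\bar L^\times$ modulo roots of unity is uniquely divisible. So $H^3(L,\Gm)=H^3(\widehat{\mathbb Z}^3,\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z$, and $\omega$ maps to $1/2$.

In Steps 2--4 of Lemma \ref{lem:datum} take $n=2$ and $I_1=I_2=I_3=\mathbb Z/2$. Then $G=(\mathbb Z/2)^7$ has coordinates $x,y,z,p,q,q',s$, and, written additively,
$$\alpha=(x+p)\cup q\cup s+p\cup q'\cup(z+s)+p\cup y\cup s.$$
This cocycle vanishes on $G_1=\{p=q=0\}$ and on $G_2=\{q'=s=0\}$. The substitution
$$(p,q,q',s)\mapsto(p+x,\ q'+y,\ q+y,\ s+z)$$
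adds $x\cup y\cup z$ to it. Since $|G_0|=16$, we obtain a semisimple factorizable Hopf algebra of dimension $256$ for which $\pi$ is not surjective. Its category $\YD$ has a braided autoequivalence, trivializable on $\HM$, which is induced by no Azumaya algebra.
\end{eg}

\end{document}
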